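\documentclass[twoside,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exemple}[thm]{Example}
\newtheorem{paragr}[thm]{}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\El}{\mathit{El}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Equiv}{\mathrm{Equiv}}
\newcommand{\isContr}{\mathrm{isContr}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\apd}{\mathrm{apd}}
\newcommand{\glue}{\mathrm{glue}}

\title{Univalent universes for Hurewicz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
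We prove that the topological reading of type theory, in which dependent types
are Hurewicz fibrations, identity types are path spaces and equivalences are
homotopy equivalences, satisfies the univalence axiom. We work with Spanier's
quasi-topological spaces, which include all metrizable spaces and all
CW-complexes. There we construct a cumulative hierarchy of univalent universes,
strictly closed under dependent sums and products, identity types, W-types and
homotopy pushouts. The fibrations need not be locally trivial in any sense.
The underlying homotopy theory is not presentable, so this model does not come
from a Grothendieck $\infty$-topos.
\end{abstract}
\maketitle

Homotopy type theory is usually explained by saying that a type is a space,
a dependent type is a fibration, and a proof of equality is a path \cite{AW}.
The standard models of univalence are nevertheless made of presheaves. This is
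so for Voevodsky's simplicial model \cite{KL}, for Cisinski's extension of it to
elegant local test categories \cite{Cis}, for the cubical model \cite{CCHM}, and
for Shulman's models of all Grothendieck $\infty$-toposes \cite{Sh}. In each case
the universe comes from a classifier of small maps, because fibrations, or
fibration structures, can be described locally on the base. The recent proofs of
the internal language conjecture \cite{Mar,Pet} give strict models in greater
generality, but start from an $\infty$-category already known to have universes.

On the topological side, van den Berg and Garner \cite{BG} interpreted identity
types by Moore paths. North \cite{North} and Orton and Pitts \cite{OP} obtained
dependent products as well, in toposes of generalized spaces. To our knowledge, no
univalent universe has been constructed in any of these models. The classifying
spaces of Stasheff \cite{Sta} and May \cite{May} do not supply one. They concern
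fibrations which are locally trivial up to homotopy, and this condition does not
survive the operations of type theory: the type $\N\to S^1$ is the infinite
torus, whose path fibration is homotopically trivial over no non-empty open set.

The aim of this paper is to construct these universes. We obtain a model of
univalent type theory in which every space is a context and every Hurewicz
fibration underlies a type (Corollary \ref{cor:model}). Since topological
spaces lack dependent products, the word space has to be taken in the slightly
wider sense of Spanier \cite{Spa}. The homotopy theory is that of genuine homotopy
equivalences, as in Str{\o}m's model category \cite{Str}. We show that it is
not presentable (Proposition \ref{prop:notpres}), so it lies outside the scope of
\cite{Cis} and \cite{Sh}. We also get a classification theorem for Hurewicz
fibrations over arbitrary metrizable spaces (Corollary \ref{cor:classif}).

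There are two constructions. The first embeds any fibration in a univalent one,
by attaching paths for equivalences. It is a topological counterpart of the
univalent completion of van den Berg and Moerdijk \cite{BM}, and follows the pattern
of Rijke's join construction \cite{Rij}. The second alternates this with the
addition of codes for type formers, as in the higher inductive-recursive
universes discussed by Shulman \cite{ShBlog}. The difficulty is to keep a Hurewicz
fibration throughout the resulting transfinite induction. Its transition maps need
not be cofibrations, nor even embeddings, so we cannot choose lifting functions and
extend them from one stage to the next. We therefore give all of them by
formulas which commute with base change.

\tableofcontents

\section{Hurewicz fibrations as types}

\begin{paragr}
A \emph{test space} is a compact metrizable space, say a closed subspace of the
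Hilbert cube. A \emph{quasi-topological space} is a set $X$ together with, for
each test space $K$, a set of maps $K\to X$ called \emph{plots}, subject to three
conditions.
\begin{itemize}
\item[(a)] Constant maps are plots.
\item[(b)] The composite of a plot with a continuous map $K'\to K$ is a plot.
\item[(c)] Given a finite jointly surjective family of continuous maps
$K_i\to K$, a map $K\to X$ is a plot as soon as all the composites $K_i\to X$ are.
\end{itemize}
(Spanier \cite{Spa} uses all compact Hausdorff spaces as test spaces.) A map is
\emph{continuous} if it preserves plots. From now on, \emph{space} means
quasi-topological space. Being the concrete sheaves on a concrete site, spaces form a
complete, cocomplete and locally cartesian closed category, whose limits and
colimits are computed on underlying sets \cite{BH}.

A topological space defines a space, whose plots are the continuous maps.
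We write $I=[0,1]$. On sequential spaces, in particular on metrizable spaces and
CW-complexes, this changes neither the continuous maps nor the homotopies.

A subset of a space is a \emph{subspace} when it is given all the plots which
land in it. It is \emph{open} (\emph{closed}) if its inverse image under every plot
is so. By (c), continuity can be checked on an open cover, or on a closed cover of
which each plot meets only finitely many members.
\end{paragr}

\begin{paragr}
A \emph{path} in $X$ is a Moore path: a length $|\gamma|\geq 0$ and a continuous
map $\gamma:\R_+\to X$ which is constant from $|\gamma|$ on. Paths form a subspace
$MX$ of $\R_+\times X^{\R_+}$. For $0\leq a\leq b\leq|\gamma|$, we write
$\gamma[a,b]$ for the corresponding subpath, of length $b-a$. We write
$\gamma^-$ for the reversed path and $\gamma\cdot\delta$ for the concatenation.
These operations are continuous, and so is the \emph{rescaling}
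$s\mapsto\gamma(s|\gamma|)$, which turns a path into a map $I\to X$. If
$t:X\to\R$ is continuous, then $\min t\gamma$ and $\max t\gamma$ are continuous
functions of $\gamma$, by compactness.
\end{paragr}

\begin{definition}
A \emph{family} $A$ over a space $\Gamma$ consists of sets $A(x)$, for
$x\in\Gamma$, and of a structure of space on
$\Gamma.A=\{(x,a)\mid a\in A(x)\}$ for which the projection to $\Gamma$ is continuous.

A \emph{transport} on $A$ assigns to each path $\gamma$ of $\Gamma$ and each
$a\in A(\gamma(0))$ an element $\tau_\gamma(a)\in A(\gamma(|\gamma|))$. It must be
continuous as a map $MX\times_\Gamma\Gamma.A\to\Gamma.A$, where $X=\Gamma$, and must
satisfy $\tau_\gamma(a)=a$ whenever $|\gamma|=0$.

A \emph{type} over $\Gamma$ is a family with a transport. A \emph{term} is a
continuous section.
\end{definition}

No compatibility of transports with concatenation is required. For a continuous
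map $f:\Delta\to\Gamma$, the type $f^*A$ has fibres $A(f(y))$, total space the
pullback, and transport $\tau_{f\gamma}$. This \emph{substitution} is strictly
functorial. Any space is a type over the point, with the identity as transport.

\begin{prop}\label{prop:hurewicz}
A continuous map $E\to\Gamma$ is isomorphic to the projection of a type if and
only if it has the homotopy lifting property with respect to all spaces. Any
Hurewicz fibration of topological spaces has this property.
\end{prop}

\begin{proof}
Given a transport, a homotopy $H$ with initial lift $e$ is lifted by
$(z,s)\mapsto\tau_{H(z,-)[0,s]}(e(z))$. Conversely, the lifting property for
$E\times_\Gamma\Gamma^I$ gives a continuous lifting function
$\lambda(e,\gamma,s)$. For $|\gamma|\leq 1$, put
$\tau_\gamma(e)=\lambda(e,\gamma|_I,|\gamma|)$. In general, compose the transports
along the paths $\gamma[\min(k,|\gamma|),\min(k+1,|\gamma|)]$ for $k=0,1,\ldots$ On
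each plot, all but a bounded number of these are identities, so the result is
continuous. Finally, a lifting function in the topological sense preserves plots.
\end{proof}

We call these maps \emph{Hurewicz fibrations}. The next proposition is known in
closely related settings \cite{BG,North,OP}. We give the formulas, because we rely on
their compatibility with substitution.

\begin{prop}\label{prop:cwf}
Spaces, types and terms form a category with families. It has dependent sums and
products, identity types, finite sums and natural numbers, all strictly stable
under substitution. Function extensionality holds.
\end{prop}

\begin{proof}
Let $A$ be a type over $\Gamma$ and $B$ a type over $\Gamma.A$. Let $\gamma$ be a
path of $\Gamma$, of length $\ell$.

The fibres of $\Sigma_AB$ are the sets of pairs $(a,b)$, and its total space is
$\Gamma.A.B$. We put $\tau_\gamma(a,b)=(\tau_\gamma a,\tau_\alpha b)$, where
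$\alpha$ is the lift $s\mapsto\tau_{\gamma[0,s]}(a)$ of $\gamma$ to $\Gamma.A$.

The fibre of $\Pi_AB$ at $x$ is the set of continuous sections of $B$ over $A(x)$.
A map from $K$ to the total space is a plot if its projection to $\Gamma$ is a plot and
the corresponding section over $K\times_\Gamma\Gamma.A$ is continuous. For
$a\in A(\gamma(\ell))$, let $\alpha$ be the lift
$s\mapsto\tau_{\gamma[s,\ell]^-}(a)$ of $\gamma$, which ends at $a$. We put
$(\tau_\gamma f)(a)=\tau_\alpha(f(\alpha(0)))$.

The set $\Id_A(a,b)$ consists of the paths from $a$ to $b$ in the fibre $A(x)$.
The total space is the subspace of $M(\Gamma.A)$ of paths whose projection to $\Gamma$
is constant, and $\refl$ is the path of length $0$. For a lift $\alpha$ of $\gamma$ to
$\Gamma.A$, the formula
\begin{equation}\label{eq:flat}
\alpha^\flat(s)=\tau_{\gamma[s,\ell]}(\alpha(s))
\end{equation}
defines a path of length $\ell$ from $\tau_\gamma(\alpha(0))$ to $\alpha(\ell)$
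in the fibre $A(\gamma(\ell))$. The transport of $\omega$ along a pair of lifts
$(\alpha_0,\alpha_1)$ is
$(\alpha_0^\flat)^-\cdot(\tau_\gamma\circ\omega)\cdot\alpha_1^\flat$.
Given a type $C$ over the total space of $\Id_A$ and a term $c$ of $C$ over $\refl$,
the eliminator sends $\omega$ to the transport of $c(\omega(0))$ along the path
$s\mapsto\omega[0,s]$. This path has length $|\omega|$, so the computation rule holds
strictly.

Each of these three transports is continuous, and is the identity when $\ell=0$.
Finite sums and $\N$ are coproducts of spaces, with transport defined on each summand;
their eliminators exist because coproducts are stable under pullback. All the formulas
commute with substitution. Finally, a term $H$ of $\Pi_a\Id(fa,ga)$ gives a path of
length $1$ from $f$ to $g$, by rescaling each $H(a)$. This implies function
extensionality.
\end{proof}

\begin{paragr}\label{par:internal}
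We may now reason in type theory, using those results of \cite{HoTT} which
involve neither univalence nor higher inductive types. The types and terms so
obtained, transports included, commute with substitution. We put
$$\Equiv(A,B)=\sum_{w:A\to B}\ \prod_{b:B}\isContr\Big(\sum_{a:A}\Id(wa,b)\Big).$$
Two types over $\Gamma$ are equivalent in this sense if and only if they are fibre
homotopy equivalent.

Let $E$ be a type over a space $B$. A term $\pi$ of $\Id_B(y,y')$ is a path of $B$.
By path induction, $\tau_\pi$ is homotopic to the type theoretic transport $\pi_*$,
since both are the identity on $\refl$. We say that $E$ is \emph{univalent} if
$$\prod_{y:B}\isContr\Big(\sum_{y':B}\Equiv(E(y),E(y'))\Big)$$
has a term. Equivalently, the canonical maps $\Id_B(y,y')\to\Equiv(E(y),E(y'))$ are
equivalences \cite[Theorem 5.8.2]{HoTT}.
\end{paragr}

\begin{prop}\label{prop:W}
The model has W-types, strictly stable under substitution.
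\end{prop}

\begin{proof}
Let $A$ and $B$ be as above. Define types $W_\alpha$ over $\Gamma$ by
$W_0=\varnothing$ and $W_{\alpha+1}=\Sigma_{a:A}(B(a)\to W_\alpha)$. At a limit
ordinal take the union, a plot being a plot of some earlier stage. By induction, the
inclusions $W_\alpha\subset W_{\alpha+1}$ are continuous and commute with transports,
so the unions inherit transports.

Let $\lambda$ be an infinite regular cardinal which exceeds the number of plots of
$K\times_{\Gamma.A}\Gamma.A.B$ for every plot $K\to\Gamma.A$. Then every plot of
$W_{\lambda+1}$ comes from an earlier stage. The sequence is thus constant from
$\lambda$ on, and we call $W$ its final value. Given a step term $d$, the eliminator
is defined on $W_{\alpha+1}$ by $e(a,f)=d(a,f,e\circ f)$, and it is continuous on each
stage by induction. Every step commutes with substitution.
\end{proof}

\begin{prop}\label{prop:pushout}
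The model has homotopy pushouts, strictly stable under substitution. Their
computation rules are strict on points and propositional on paths.
\end{prop}

\begin{proof}
The space $I$ is a contractible type, with a path $\seg$ from $0$ to $1$.
Let $F$ be a type over $\Delta\times I$, let $u:F(0)$ and $v:F(1)$, and let
$h:\Id(\seg_*u,v)$. We first construct a term $\alpha:\Pi_sF(s)$ with
$\alpha(0)=u$ and $\alpha(1)=v$ strictly, together with a path from
$\apd_\alpha(\seg)$ to $h$.

Write $\tau_{s,s'}$ for the transport along the path of speed $1$ from $s$ to $s'$,
and put
$$L(u,v)=\prod_{s:I}\Id(\tau_{0,s}u,\tau_{1,s}v).$$
For $H:L(u,v)$, let $\alpha_H(s)$ be the value at $s$ of the rescaling of $H(s)$. Then
$\alpha_H(0)=u$ and $\alpha_H(1)=v$. As $I$ is contractible, $L(u,v)$ is equivalent to
$\Id(\tau_{0,1}u,v)$. Hence both $\Sigma_vL(u,v)$ and $\Sigma_v\Id(\seg_*u,v)$ are
contractible, and the map $H\mapsto\apd_{\alpha_H}(\seg)$ is an equivalence
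\cite[Theorem 4.7.7]{HoTT}. Applying its inverse to $h$ gives $\alpha$.

Now consider a span of types over $\Gamma$. Replacing its vertex by a mapping path
type, we may assume that it has the form $A\leftarrow\Sigma_{a,b}R(a,b)\to B$.
Let $P$ be the colimit obtained by attaching $(\Sigma_{a,b}R(a,b))\times I$ to $A$
and $B$. It is stable under pullback, by local cartesian closedness. The transport of
$\Sigma_{a,b}R(a,b)$ lies over those of $A$ and $B$. The three transports therefore
induce one on $P$, which is continuous because $P\times_\Gamma M\Gamma$ is the colimit
of the pulled back diagram.

Each $r:R(a,b)$ defines a map $\varphi_r:I\to P$, and we put
$\glue(r)=\mathrm{ap}_{\varphi_r}(\seg)$. Let $C$ be a type over $P$. Path induction
identifies the dependent paths of $C$ over $\glue(r)$ with those of $\varphi_r^*C$ over
$\seg$, compatibly with $\apd$. Given elimination data for $C$, the first part of the
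proof thus provides sections $\alpha_r$ of $\varphi_r^*C$. They agree at their ends with
the given sections over $A$ and $B$, so together they define a section over the colimit
$P$, which satisfies the computation rules. All of this commutes with substitution.
\end{proof}

\section{Gluing fibrations}

Our first lemma is Hurewicz's uniformization theorem \cite{Hur} for a cover by two
open sets, in a form which involves no choices.

\begin{lemma}\label{lemma:twoopens}
Let $A$ be a family over $\Gamma$ and $t:\Gamma\to I$ a continuous map. Let
$\tau^0$ and $\tau^1$ be transports on $A$ over $\{t<1\}$ and over $\{t>0\}$,
respectively. Then $A$ has a transport which agrees with $\tau^0$ on the paths of
$\{t=0\}$. Its construction commutes with substitution.
\end{lemma}

\begin{proof}
In the formulas below, transport along a path of length $0$ means the identity,
wherever this path lies. Let $\gamma$ be a path of length $\ell$.

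Call $\gamma$ \emph{short} if $\max t\gamma-\min t\gamma\leq 1/3$. Let
$\theta:I\to I$ be $0$ on $[0,2/5]$, $1$ on $[3/5,1]$, and affine in between. For
$\gamma$ short, put $c=\theta(t\gamma(0))$ and
$$\tau'_\gamma=\tau^0_{\gamma[c\ell,\ell]}\circ\tau^1_{\gamma[0,c\ell]}\, .$$
If $t\gamma(0)<2/5$, then $\gamma$ lies in $\{t<1\}$ and $\tau'_\gamma=\tau^0_\gamma$.
If $t\gamma(0)>3/5$, then $\gamma$ lies in $\{t>0\}$ and $\tau'_\gamma=\tau^1_\gamma$.
If $1/3<t\gamma(0)<2/3$, then $\gamma$ lies in both open sets. These three conditions
form an open cover, so $\tau'$ is well defined and continuous on short paths.

For an arbitrary $\gamma$, put
$$h=\min_{a,b\in[0,\ell]}\Big(|a-b|+\max\big(0,\tfrac13-|t\gamma(a)-t\gamma(b)|\big)\Big).$$
This is a continuous and strictly positive function of $\gamma$. If $|a-b|<h$, then
$|t\gamma(a)-t\gamma(b)|<1/3$. Hence all subpaths of length at most $h$ are short.
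Let $\tau''_\gamma$ be the composite of the maps $\tau'$ along the paths
$\gamma[\min(kh,\ell),\min((k+1)h,\ell)]$, for $k=0,1,\ldots$ On each plot $\ell/h$ is
bounded, so all but a bounded number of factors are identities. Thus $\tau''$ is a
transport.

Finally, put $d=\max(0,1-2\max t\gamma)$ and
$$\tau_\gamma=\tau''_{\gamma[d\ell,\ell]}\circ\tau^0_{\gamma[0,d\ell]}\, .$$
This is continuous on the open set where $\max t\gamma<1$. It equals $\tau''_\gamma$
on the open set where $\max t\gamma>1/2$, and it equals $\tau^0_\gamma$ if $t\gamma=0$.
The formulas involve only $t$, $\tau^0$ and $\tau^1$, so they commute with substitution.
\end{proof}

\begin{paragr}
Let $t:\Gamma\to I$ be continuous, let $j$ be the inclusion of $O=\{t>0\}$, and let
$M$ be a family over $O$. The \emph{direct image} $j_*M$ is the family over $\Gamma$
which is $M$ over $O$ and has a single element over every other point. A map to its
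total space is continuous if its projection to $\Gamma$ is continuous and its
restriction to the inverse image of $O$ is a continuous map to $O.M$.

The next lemma is an analogue of the extension of trivial fibrations by direct image,
an argument which \cite{Cis} attributes to Joyal.
\end{paragr}

\begin{lemma}\label{lemma:directimage}
If $M$ is a type over $O$, equipped with a term of $\isContr(M)$, then $j_*M$ has a
transport. Its construction commutes with substitution.
\end{lemma}

\begin{proof}
After rescaling, the given term consists of a section $c$ of $M$ and a fibrewise
homotopy $D$ with $D(m,0)=m$ and $D(m,1)=c(x)$ for $m\in M(x)$.

Let $\gamma$ be a path of $\Gamma$ ending at $x$, and let $m$ lie over its starting
point. If $x\notin O$, there is only one possible value. If $x\in O$, put
$\mu=\min t\gamma$, and send $m$ to
$$D\big(\tau_\gamma(m),\min(1,|\gamma|/\mu)\big)\quad\text{if $\mu>0$,}
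\qquad c(x)\quad\text{if $\mu=0$.}$$
This is the identity when $|\gamma|=0$. By the definition of $j_*M$, continuity only
has to be checked where $x\in O$. There, $\mu=0$ forces $|\gamma|>0$, so the open sets
$\{\mu>0\}$ and $\{\mu<|\gamma|\}$ form a cover. On the first one the formula is
continuous, and on the second one the value is $c(x)$.
\end{proof}

\begin{paragr}
By a \emph{fibration} we now mean a pair $(B,E)$, where $E$ is a type over the space
$B$. We write $(B',E')\leq(B,E)$ if $B'$ is a subset of $B$, the inclusion is
continuous, and $E'$ is obtained from $E$ by substitution along it. We do not ask
that $B'$ be a subspace of $B$. An operation on fibrations is \emph{monotone} if it
preserves this order. Functions are identified with their graphs, and disjoint unions
are formed with fixed labels, so that our constructions take inclusions of sets to
inclusions of sets.
\end{paragr}

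\begin{lemma}\label{lemma:union}
Any chain of fibrations $(B_\alpha,E_\alpha)$ has a least upper bound $(B,E)$, called
its \emph{union}. The set $B$ is the union of the sets $B_\alpha$, and its plots are
the plots of the spaces $B_\alpha$. If the chain is indexed by an infinite regular
cardinal $\kappa$, then any continuous map to $B$ from a space with fewer than $\kappa$
plots factors continuously through some $B_\alpha$.
\end{lemma}

\begin{proof}
Define $B$ as stated, and $B.E$ in the same way. These are spaces because the families
in axiom (c) are finite. A plot $K\to MB$ has lengths bounded by some $L$. It is
determined by these lengths and by a plot $K\times[0,L]\to B$, so it comes from some
$MB_\alpha$. The transports of the $E_\alpha$ therefore assemble into a continuous
transport on $E$.

A plot of $B.E$ is a plot of some $B_\beta.E_\beta$. If its projection is a plot of
$B_\alpha$, then it is a plot of $B_\alpha.E_\alpha$. Hence
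$(B_\alpha,E_\alpha)\leq(B,E)$. Given another upper bound $(B',E')$, the inclusion
$B\to B'$ is continuous. The pullback of $E'$ to $B$ agrees with $E$ over each
$B_\alpha$, hence over every plot and every path of $B$, and so it is equal to $E$.
The last assertion follows from the regularity of $\kappa$.
\end{proof}

\begin{paragr}
For a span of spaces $X_0\leftarrow S\to X_1$, consider the set
$$\Cyl(X_0\leftarrow S\to X_1)=X_0\amalg\big(S\times(0,1)\big)\amalg X_1\, .$$
It comes with a height function $t$ to $I$, and with partially defined projections
$$\rho_0:\{t<1\}\to X_0\, ,\qquad\sigma:\{0<t<1\}\to S\, ,\qquad\rho_1:\{t>0\}\to X_1\, .$$
We declare a map $k$ from a test space to be a plot if $tk$ is continuous, and if
$\rho_0k$, $\sigma k$ and $\rho_1k$ are continuous on the open sets where they are
defined. The same criterion then describes the continuous maps from any space. The
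ends $X_0$ and $X_1$ are subspaces, and the obvious map $S\times I\to\Cyl$ is continuous.

Let $(B,E)$ be a fibration. We define a space, and a type over it, by
$$\Eq(B)=\sum_{y,y':B}\Equiv(E(y),E(y'))\, ,\qquad
N(y,y',w)=\sum_{a:E(y)}\ \sum_{b:E(y')}\Id(wa,b)\, .$$
We put $B^+=\Cyl(B\leftarrow\Eq(B)\to B)$, and we identify $B$ with the end $\{t=0\}$.
Let $E^+$ be the family over $B^+$ whose total space is
$$\Cyl\big(B.E\leftarrow\Eq(B).N\to B.E\big)\, .$$
Its fibres are those of $E$ over the two ends, and those of $N$ in between. This
family plays the role of the Glue types of \cite{CCHM}. The idea of joining fibre homotopy
equivalent fibrations by a fibration over a cylinder goes back to Tulley \cite{Tul}.
\end{paragr}

\begin{prop}\label{prop:Q}
The family $E^+$ has a transport for which the fibration $Q(B,E)=(B^+,E^+)$ has the
following properties.
\begin{itemize}
\item[(i)] We have $(B,E)\leq Q(B,E)$, and the operation $Q$ is monotone.
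\item[(ii)] In the context $y,y':B$, $w:\Equiv(E(y),E(y'))$, there are a term
$u:\Id_{B^+}(y,y')$ and a homotopy from $u_*$ to $w$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the space $\Gamma_0=\{t<1\}.\rho_0^*E$. A point of its open subset
$\{t>0\}$ is a tuple $(y,y',w,t,a)$ with $a\in E(y)$. Over this subset we have the
type $M_0=\Sigma_b\Id(wa,b)$, with its standard contraction. Over $\{t<1\}$, the family
$E^+$ is canonically isomorphic to the dependent sum of $j_*M_0$ along $\rho_0^*E$.
Indeed, they have the same points, and in both cases a map is continuous if and only if
$t$ and $(y,a)$ are continuous and $(y,y',w,a,b,\omega)$ is continuous where $t>0$;
here $\omega$ denotes the path from $wa$ to $b$. By Lemma \ref{lemma:directimage} and
Proposition \ref{prop:cwf}, we get a transport $\tau^0$ on $E^+$ over $\{t<1\}$. On the
paths of $\{t=0\}$, it is the transport of $E$.

Over $\{t>0\}$, we argue in the same way with $\rho_1^*E$, the function $1-t$, and the
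type $M_1=\Sigma_a\Id(wa,b)$. This time the contraction is part of the equivalence $w$.
We get a transport $\tau^1$. Lemma \ref{lemma:twoopens} now gives a transport on $E^+$
which restricts to that of $E$ over $B$.

Suppose that $(B',E')\leq(B,E)$. Then $\Eq(B')$ is the pullback of $\Eq(B)$ along
$B'\times B'\to B\times B$. The types $N$, $M_0$, $M_1$ and the two contractions for
$B'$ come from those for $B$ by substitution. The description of the plots of a
cylinder shows that $B'^+\subset B^+$ is continuous, and that the family $E'^+$ is the
pullback of $E^+$. The transports agree, because Lemmas \ref{lemma:twoopens} and
\ref{lemma:directimage} commute with substitution. This proves (i).

For (ii), write $\bar y'$ for the copy of $y'$ in the end $\{t=1\}$. The identity of
underlying sets is an equivalence $i:E(y')\to E^+(\bar y')$. The segment
$s\mapsto((y,y',w),s)$ is a path $\pi(y,y',w)$ from $y$ to $\bar y'$. For $a\in E(y)$, it
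has the lift $s\mapsto((a,wa,\refl),s)$, which runs from $a$ to $i(wa)$ and depends
continuously on all the data. By formula \eqref{eq:flat} and paragraph
\ref{par:internal}, the map $\pi(y,y',w)_*$ is homotopic to $i\circ w$. Hence
$u=\pi(y,y',w)\cdot\pi(y',y',\mathrm{id})^{-1}$ has the required property.
\end{proof}

\section{First construction: univalent completion}

The following is a topological form of van Doorn's theorem \cite{vD} that a
sequential colimit of weakly constant maps is a proposition.

\begin{lemma}\label{lemma:telescope}
Let $T_\infty$ be a space over $\Gamma$, with subspaces $T_0\subset T_1\subset\cdots$
Assume that, for each $n$, the two projections $T_n\times_\Gamma T_n\to T_{n+1}$ are
homotopic over $\Gamma$. Consider the subspace
$$T=\{(z,r)\mid z\in T_{\lfloor r\rfloor}\}\subset T_\infty\times\R_+\, .$$
Then the two projections $T\times_\Gamma T\to T$ are homotopic over $\Gamma$.
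\end{lemma}

\begin{proof}
All maps and homotopies below are over $\Gamma$. Write $k_n(z,z'):I\to T_{n+1}$ for the
given homotopy from $z$ to $z'$.

Let $\beta:I\to T_{n+2}$ run from $z$ to $z'$. The square
$(s,v)\mapsto k_{n+2}(z,\beta(s))(v)$ lies in $T_{n+3}$. Its sides are the constant path,
$\beta$, $k_{n+2}(z,z)$ and $k_{n+2}(z,z')$. It therefore gives a homotopy relative to
the ends, continuous in $\beta$, from $\beta$ to a path which depends only on $(z,z')$.
Apply this to $\beta=k_n(z,z')$ and to $\beta=k_{n+1}(z,z')$, for $z,z'\in T_n$. We obtain
a continuous family of paths
$$g_n(z,z',v):I\to T_{n+3}\qquad(v\in I)$$
from $z$ to $z'$, equal to $k_n(z,z')$ for $v=0$ and to $k_{n+1}(z,z')$ for $v=1$.

Let $(z,r)$ and $(z',r')$ be points of $T$ in the same fibre, and put $h=\max(r,r')$.
If $n\leq h\leq n+1$, then $z$ and $z'$ lie in $T_{n+1}$. We join $(z,h+4)$ to
$(z',h+4)$ in $T$ by
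$$s\longmapsto\big(g_{n+1}(z,z',h-n)(s),\,h+4\big)\, .$$
When $h=n+1$, the formulas for $n$ and for $n+1$ both give $k_{n+2}(z,z')$. Each plot
meets only finitely many of the closed sets $\{n\leq h\leq n+1\}$, so this path depends
continuously on the two points. It remains to concatenate it with the linear paths from
$(z,r)$ to $(z,h+4)$ and from $(z',h+4)$ to $(z',r')$.
\end{proof}

\begin{paragr}
Given a fibration $(B,E)$, put $(B_0,E_0)=(B,E)$ and
$(B_{n+1},E_{n+1})=Q(B_n,E_n)$. (The points of $B$ are given the label $0$, and those
added at the $n$-th step the label $n$.) Let $(B_\infty,E_\infty)$ be the union of this
chain. Each $B_n$ is a subspace of $B_{n+1}$, hence of $B_\infty$. We form the telescope
$$\widehat B=\{(y,r)\mid y\in B_{\lfloor r\rfloor}\}\subset B_\infty\times\R_+\, ,$$
and we let $\widehat E$ be the pullback of $E_\infty$ along the first projection. We write
$C(B,E)=(\widehat B,\widehat E)$.
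\end{paragr}

\begin{thm}\label{thm:completion}
The type $\widehat E$ is univalent, and its pullback along $y\mapsto(y,0)$ is equal to
$E$. The operation $C$ is monotone.
\end{thm}

\begin{proof}
The last two assertions follow from Proposition \ref{prop:Q}\,(i) and Lemma
\ref{lemma:union}. For the first one, let $\Gamma=\widehat B$. For $n\leq\infty$, consider
the type
$$T_n(x)=\sum_{y:B_n}\Equiv(\widehat E(x),E_n(y))$$
over $\Gamma$. The total spaces $T_n$ are subspaces of $T_\infty$.

Let $(y,e)$ and $(y',e')$ be elements of $T_n(x)$, with $n$ finite. Proposition
\ref{prop:Q}\,(ii), applied to $w=e'\circ e^{-1}$, gives a term $u:\Id_{B_{n+1}}(y,y')$ such
that $u_*\circ e$ is homotopic to $e'$. Function extensionality holds, and being an
equivalence is a proposition. We thus get a path from $(y,e)$ to $(y',e')$ in
$T_{n+1}(x)$. This is a term of the model, so it is continuous in all its variables. After
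rescaling, it verifies the hypothesis of Lemma \ref{lemma:telescope}.

The space $T$ of that lemma is the total space of the type
$$T(x)=\sum_{x':\widehat B}\Equiv(\widehat E(x),\widehat E(x'))\, .$$
The lemma therefore provides a term witnessing that $T(x)$ is a proposition. As $T(x)$
has the term $(x,\mathrm{id})$, it is contractible.
\end{proof}

\begin{cor}
Every Hurewicz fibration is a pullback of a univalent Hurewicz fibration.\qed
\end{cor}

\section{Second construction: closure under the type formers}

\begin{paragr}
Let $\kappa$ be an inaccessible cardinal, and $V_\kappa$ the corresponding stage of the
cumulative hierarchy of sets. A fibration has \emph{$\kappa$-small fibres} if its fibres
belong to $V_\kappa$; its base is arbitrary. This property is preserved by $Q$, by $C$
and by unions. It is also preserved by the type formers of Section 1. For W-types, this is
because each fibre can be computed over the one-point space, where the cardinal $\lambda$
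of Proposition \ref{prop:W} may be chosen below $\kappa$.

Given a fibration $(B,E)$, let $G(B,E)$ be the disjoint union of the following six
fibrations.
\begin{itemize}
\item[(1--3)] Over the space $\Sigma_{y:B}(E(y)\to B)$, with variable $(y,f)$, the types
$\Pi_{a:E(y)}E(fa)$, $\Sigma_{a:E(y)}E(fa)$ and $W_{a:E(y)}E(fa)$.
\item[(4)] Over $\Sigma_{y:B}E(y)\times E(y)$, the type $\Id_{E(y)}(a,b)$.
\item[(5)] Over $B\times B$, the type $E(y)+E(y')$.
\item[(6)] Over $\Sigma_{y,y':B}(E(y)\to E(y')\to B)$, with variable $(y,y',f)$, the
homotopy pushout of $E(y)$ and $E(y')$ along the relation $E(fab)$.
\end{itemize}
An inequality $(B',E')\leq(B,E)$ induces continuous inclusions between the
corresponding bases. As the type formers are strictly stable under substitution, $G$ is
monotone.

A fibration $(U,\El)$ is a \emph{universe} if it is equipped with a continuous map from the
base of $G(U,\El)$ to $U$, along which $\El$ pulls back to exactly the type of $G(U,\El)$.
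By substitution, this gives operations on codes in any context, such as $\hat\Pi(a,b)$,
with strict equations of types such as
$$\El(\hat\Pi(a,b))=\prod_{x:\El(a)}\El(b(x))\, .$$
\end{paragr}

\begin{lemma}\label{lemma:continuity}
The operations $G$, $Q$ and $C$ preserve the unions of chains, indexed by $\kappa$, of
fibrations with $\kappa$-small fibres.
\end{lemma}

\begin{proof}
Let $(B,E)$ be the union of such a chain $(B_\alpha,E_\alpha)$, and let $F$ be one of the
three operations. The union of the $F(B_\alpha,E_\alpha)$ lies below $F(B,E)$, by
monotonicity. It is thus enough to prove that every plot of the base of $F(B,E)$ comes
from some stage. A space of cardinality less than $\kappa$ has fewer than $\kappa$ plots. By
Lemma \ref{lemma:union}, any continuous map from such a space to $B$ factors
continuously through some $B_\alpha$.

A plot $K\to\Sigma_y(E(y)\to B)$ consists of a plot $y:K\to B$ and a continuous map
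$K.y^*E\to B$. The space $K.y^*E$ has cardinality less than $\kappa$, so both maps factor
through some $B_\alpha$. The same argument applies to the other summands of $G$.

A plot $K\to B^+$ consists of a height function and of continuous maps from three open
subsets of $K$ to $B$, $\Eq(B)$ and $B$. Since $\Eq(B_\alpha)$ is the pullback of $\Eq(B)$
along $B_\alpha\times B_\alpha\to B\times B$, all three come from some stage. This settles
the case of $Q$, and hence that of its finite iterates. Finally, a plot of the telescope has
bounded height, so it is a plot of $Q^n(B)\times\R_+$ for some $n$, where $Q^n(B)$ denotes
the base of $Q^n(B,E)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\kappa$ be an inaccessible cardinal, and $S$ a fibration with $\kappa$-small fibres.
Then there is a univalent universe $U(S)$, with $\kappa$-small fibres, of which $S$ is a
pullback, transport included. If $S\leq S'$, where $S'$ has small fibres with respect to
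some inaccessible cardinal, then $U(S)\leq U(S')$, and this inclusion commutes with the
operations on codes.
\end{thm}

\begin{proof}
Consider the monotone operation
$$H(X)=C\big(S\amalg G(X)\big)\, .$$
Let $X_0$ be the empty fibration, put $X_{\alpha+1}=H(X_\alpha)$, and take unions at limit
ordinals. We check by induction that $X_\alpha\leq X_{\alpha+1}$. This is clear for
$\alpha=0$, and it passes to successors by monotonicity. At a limit ordinal $\lambda$, we
have $X_\alpha\leq H(X_\alpha)\leq H(X_\lambda)$ for all $\alpha<\lambda$, whence
$X_\lambda\leq H(X_\lambda)$ by Lemma \ref{lemma:union}.

All the $X_\alpha$ have $\kappa$-small fibres. By Lemma \ref{lemma:continuity},
$H(X_\kappa)$ is the union of the $X_{\alpha+1}$ for $\alpha<\kappa$. The chain is
therefore constant from $\kappa$ on, and its final value $U(S)$ satisfies
$$U(S)=C\big(S\amalg G(U(S))\big)\, .$$
By Theorem \ref{thm:completion}, the right hand side is univalent, and it pulls back to
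$S\amalg G(U(S))$ along the map $y\mapsto(y,0)$. The second summand makes $U(S)$ a
universe, and the first one classifies $S$.

If $S\leq S'$, the two chains satisfy $X_\alpha\leq X'_\alpha$ for all $\alpha$, by
induction. Hence $U(S)\leq U(S')$. The operations on codes are given by the same formula in
both universes.
\end{proof}

\begin{cor}\label{cor:model}
Spaces and Hurewicz fibrations with transport form a model of intensional type theory with
dependent sums and products, identity types, finite sums, natural numbers, W-types and
homotopy pushouts. For each inaccessible cardinal $\kappa$, this model has a univalent
universe \`a la Tarski $(U_\kappa,\El)$, strictly closed under all these type formers, with
the following properties.
\begin{itemize}
\item[(i)] If a space $\Gamma$ and a type $A$ over it belong to $V_\kappa$, then $A=a^*\El$
for some continuous map $a:\Gamma\to U_\kappa$.
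\item[(ii)] If $\kappa<\kappa'$, the inclusion $U_\kappa\subset U_{\kappa'}$ commutes strictly
with $\El$ and with the operations on codes, and $U_\kappa$ has a code in $U_{\kappa'}$.
\end{itemize}
In particular, if there is a proper class of inaccessible cardinals, then every type belongs
to a univalent universe.
\end{cor}

\begin{proof}
Let $S_\kappa$ be the disjoint union of all the fibrations which belong to $V_\kappa$, and put
$(U_\kappa,\El)=U(S_\kappa)$. This gives (i), and in particular codes for the empty type, the
unit type and $\N$. For $\kappa<\kappa'$ we have $S_\kappa\leq S_{\kappa'}$, whence the
inclusion in (ii). By induction on the chain which defines it, every point of $U_\kappa$
belongs to $V_\kappa$. The space $U_\kappa$ therefore belongs to $V_{\kappa'}$, and has a code
by (i).
\end{proof}

\begin{cor}\label{cor:classif}
Let $\Gamma$ be a space of cardinality less than $\kappa$. Pulling back $\El$ defines a
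bijection between homotopy classes of maps $\Gamma\to U_\kappa$ and fibre homotopy classes of
Hurewicz fibrations over $\Gamma$ whose fibres have cardinality less than $\kappa$.
\end{cor}

\begin{proof}
Each such fibration is isomorphic to the projection of a type in $V_\kappa$, by Proposition
\ref{prop:hurewicz}. It is therefore a pullback of $\El$. Given $a,b:\Gamma\to U_\kappa$,
univalence says that $\Id(a,b)$ has a term if and only if $\Equiv(\El(a),\El(b))$ has one. The
first condition means that $a$ and $b$ are homotopic. The second one means that the two
pullbacks are fibre homotopy equivalent.
\end{proof}

This applies to Hurewicz fibrations between metrizable spaces of cardinality less than
$\kappa$, with no hypothesis on their local structure.

\begin{exemple}
Every metrizable space is a closed type, and two of them are equivalent as types if and only
if they are homotopy equivalent in the classical sense. Thus the Warsaw circle is a type which
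is not contractible, although every map to it from a sphere is null-homotopic. The Cantor set
is a set in the sense of type theory, since all its paths are constant. The model is also well
pointed: two terms are equal as soon as they agree at every point of the context.
\end{exemple}

\begin{exemple}
The type $\N\to 2$ is the Cantor space. A continuous map $K\times 2^\N\to\N$ is locally
constant in the first variable, uniformly in the second one, so the space of functions
$2^\N\to\N$ is discrete. Any choice of moduli of uniform continuity is therefore continuous.
The model thus has a term of type
$$\prod_{f:2^\N\to\N}\ \sum_{n:\N}\ \prod_{\alpha,\beta:2^\N}
\Big(\prod_{i<n}\Id(\alpha_i,\beta_i)\Big)\to\Id(f\alpha,f\beta)\, .$$
This is the argument used by Escard\'o and Xu \cite{EX} for a similar category of spaces
without a homotopical interpretation of equality.
\end{exemple}

\begin{prop}\label{prop:notpres}
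The $\infty$-category obtained from spaces by inverting the homotopy equivalences is not
presentable. In particular, it is not a Grothendieck $\infty$-topos.
\end{prop}

\begin{proof}
By Proposition \ref{prop:cwf} and \cite{AKL}, spaces form a category of fibrant objects. The
localization functor therefore preserves pullbacks along fibrations \cite[\S 7.5]{CisBook}. The
morphisms of the homotopy category are the homotopy classes of maps. In a presentable
$\infty$-category, there is a set of objects such that a monomorphism is invertible as soon as
every map from one of these objects to its target factors through it. We show that no such set
exists here.

Let $\lambda$ be an uncountable regular cardinal, and let $\Lambda$ be the set $\lambda$ with
the order topology. Give the set of finitely supported probability measures on $\lambda$ the
$\ell^1$-metric. Let $Z$ be the space of pairs $(\alpha,p)$, where $\alpha\in\Lambda$ and $p$ is
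such a measure with support strictly above $\alpha$.

All paths in $\Lambda$ are constant, so $Z\to\Lambda$ is a fibration, with the identity as
transport. Its fibres are convex, so the diagonal $Z\to Z\times_\Lambda Z$ is a homotopy
equivalence. Thus $Z\to\Lambda$ becomes a monomorphism. A map to $\Lambda$ from a space of
cardinality less than $\lambda$ is strictly bounded by some $\beta<\lambda$, and it lifts to $Z$ by
means of the Dirac measure at $\beta$.

If $Z\to\Lambda$ were invertible, it would have a continuous section
$\alpha\mapsto(\alpha,p_\alpha)$, since homotopies in $\Lambda$ are constant. Choose
$\alpha_0<\alpha_1<\cdots$ so that $p_{\alpha_n}$ is supported below $\alpha_{n+1}$, and let
$\delta<\lambda$ be the supremum. The measures $p_{\alpha_n}$ are supported below $\delta$, while
$p_\delta$ is supported above $\delta$. This contradicts continuity along the convergent
sequence $\alpha_n\to\delta$. As $\lambda$ can be taken arbitrarily large, the proposition follows.
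\end{proof}

\begin{rem}
The universes of \cite{Cis} classify all fibrations with $\kappa$-small fibres at once. Our
statement is weaker in this respect. The universe $U_\kappa$ classifies those which have a
$\kappa$-small base, and Theorem \ref{thm:main} allows us to add any prescribed set of others. We
do not know whether a single fibration with $\kappa$-small fibres can classify them over all bases.
Nor do we know whether the model satisfies propositional resizing.
\end{rem}

\begin{rem}
Quasi-topologies are used for more than the existence of dependent products. Lemma
\ref{lemma:union} needs every compact family of paths in a union to come continuously from a
single stage, even when the transition maps are not embeddings. For quasi-topological spaces this
is immediate from the definition. We do not claim that the spaces $U_\kappa$ are topological.
\end{rem}

\end{document}
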